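\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\ep{{}{\hfill $\Box$} \vskip 5pt \par}
\newcommand{\C}{\mathbb C}\newcommand{\D}{\mathbb D}\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}\newcommand{\UH}{\mathbb H}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}\newcommand{\cJ}{\mathcal J}
\newcommand{\spec}{\operatorname{spec}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sect}[1]{\vspace{8mm}\noindent{\bf #1}\par\nopagebreak\vspace{2mm}}
\newcommand{\head}[1]{\vspace{4mm}\noindent{\bf #1}\ \ }

\begin{document}
\title{Von Neumann's Inequality and Pick Interpolation in Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Math Subject Classification: Primary 47A13, 47A20, Secondary 47A57}

\begin{abstract}
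We prove that any finite number of commuting contractions satisfy von Neumann's inequality, with matrix coefficients and with a constant independent of the degree, for the polynomials whose exponents lie in a fixed cone strictly inside the positive orthant. Consequently And\^o's dilation theorem holds up to similarity on every such cone, in every dimension, and every bounded holomorphic function on the polydisc has an Agler decomposition on wedges that reach the whole torus. The similarity cannot be dispensed with, however narrow the cone. The proof rests on a localization of the functional calculus in the degree.
\end{abstract}

\maketitle

\sect{\S0. Introduction}

Our starting point is the form that the Nevanlinna--Pick theorem takes on the polydisc. If $\varphi$ is a holomorphic function from $\D^d$ to the $m\times m$ matrices $M_m(\C)$, its Schur--Agler norm $\|\varphi\|_{SA}$ is the supremum of $\|\varphi(T)\|$ over all $d$-tuples $T$ of commuting strict contractions on Hilbert space. The following theorem is due to Agler; see [{\bf Ag}], [{\bf BT}] and [{\bf AM2}].

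\head{Theorem 0.1.}{\em Let $\lambda_1,\dots,\lambda_n$ be distinct points of $\D^d$, with coordinates $\lambda_i^r$, and let $w_1,\dots,w_n\in M_m(\C)$. There is a $\varphi$ with $\|\varphi\|_{SA}\le1$ and $\varphi(\lambda_i)=w_i$ for all $i$ if and only if there are positive semidefinite $mn\times mn$ block matrices $K^1,\dots,K^d$ such that}
$$1-w_iw_j^*=\sum_{r=1}^d\big(1-\lambda_i^r\overline{\lambda_j^r}\big)K^r_{ij},\qquad 1\le i,j\le n.\leqno(0.2)$$

For $d\le2$ the dilation theorems of Sz.-Nagy and And\^o [{\bf An}] give $\|\varphi\|_{SA}=\|\varphi\|_\infty$, so that Theorem 0.1 solves the interpolation problem for bounded functions. In [{\bf AM1}] Agler and McCarthy traced theorems of Pick type to a localization property of dilations, and went on to ask how the norms in such theorems compare with the supremum norm in several variables. On the ball they found that the two norms are inequivalent, and that no kernel yields a Pick theorem for the supremum norm. On the polydisc the norms differ once $d\ge3$ ([{\bf V}], [{\bf CD}]), and commuting unitary dilations need not exist [{\bf Par}]. Whether the norms are at least equivalent has been asked since the 1970s; see [{\bf Pau}, Chapter 5], [{\bf Pi}, Chapter 1] and [{\bf HW}]. This suggests the following question.

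\head{Question 0.3.}For which sets of exponents $E$ is there a constant $C$ such that $\|p\|_{SA}\le C\|p\|_\infty$ for every matrix polynomial $p=\sum_{\alpha\in E}\hat p(\alpha)z^\alpha$?
\vspace{4mm}

The strongest general results that we know are those of Hartz [{\bf H}]. He proved that
$$\|p\|_{SA}\le C_d\,\big(\log(1+\deg p)\big)^{d-2}\,\|p\|_\infty\leqno(0.4)$$
for nonconstant $p$. His estimates involve no logarithm when $p$ is homogeneous and $d=3$, or when all the exponents of $p$ lie in one block $[n,Cn]^d$. They are extended to other polynomials by cutting into blocks and adding the norms of the pieces, as in Peller's work on power bounded operators [{\bf Pe}]. This costs a factor $\log\deg p$ even if the exponents stay in a very narrow cone about the diagonal.

We shall show that in a cone the pieces can be added at no cost. Define the {\it eccentricity} $\kappa(p)$ of a polynomial to be the least $\kappa\ge1$ such that, within each monomial of $p$, the ratio of any two nonzero exponents is at most $\kappa$. Exponents belonging to different monomials are not compared.

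\head{Theorem 3.4.}{\em For each $d\ge3$ there is a constant $C_d$ such that
$$\|p(T)\|\le C_d\,\big(1+\log\kappa(p)\big)^{d-2}\,\|p\|_\infty$$
for all commuting contractions $T_1,\dots,T_d$ and all matrix polynomials $p$.}
\vspace{4mm}

Since $\kappa(p)\le\deg p$ for nonconstant $p$, this contains (0.4). It also shows that for every $\kappa$ the lattice points of the cone
$$\Gamma_\kappa=\{t\in[0,\infty)^d:\ t_i\le\kappa t_j\text{ for all }i,j\}$$
form a set as in Question 0.3. These cones exhaust the open orthant. Theorem 3.5 extends the result to contractive representations of other subsemigroups of $\Z^d$. Our bound tends to infinity with $\kappa$, and we make no claim about the closed orthant.

Section 4 contains three applications. The first is a substitute for And\^o's theorem in every dimension: after one similarity, the operators $T^\alpha$, $\alpha\in\Gamma_\kappa$, are compressions of the corresponding products of $d$ commuting unitaries. For example, if $T_1,\dots,T_d$ are any commuting contractions and $P=T_1\cdots T_d$, then $(T_1P,\dots,T_dP)$ is similar to a tuple with a commuting unitary dilation. The same holds for $d$-parameter semigroups. Dilations of such semigroups on cones were constructed by Shamovich and Vinnikov [{\bf SV}] under additional hypotheses on the generators. The second application is von Neumann's inequality, up to a constant and for all polynomials, for the Cayley transforms of commuting dissipative operators with comparable imaginary parts. This may be compared with the theorem of Arrigoni and Le Merdy [{\bf AL}], in which all but two of the contractions are Ritt operators. The third is a Pick theorem: a condition of the form (0.2) is necessary for bounded interpolation on $\D^d$ and sufficient for bounded interpolation on an arbitrarily wide wedge with edge $\T^d$. In Section 5 we show that when $d=3$ the constant in Theorem 3.4 cannot be taken to be $1$ on any $\Gamma_\kappa$ with $\kappa>1$.

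Here is the idea of the proof. In Section 1 we dilate $T_1,\dots,T_d$ to unitaries that need not commute with each other, but that all commute with a unitary dilation $Z$ of the product $P$. The errors caused by reordering words in these unitaries form an ideal. In Section 2 we construct an approximate unit for this ideal, with an explicit rate, by intersecting two nests of subspaces. We use it to cut off each block of $p$ where the unitaries fail to commute. The cutoffs do not change the compression, because the block is divisible by a high power of $P$. After a summation by parts the terms are almost orthogonal, and the Cotlar--Stein lemma applies. Section 3 supplies the estimates for single blocks.

Several ingredients come from elsewhere. Noncommuting isometric lifts obtained by pairing each $T_j$ with the product of the others occur in the work of Ball and Sau [{\bf BS}]. Patching liftings with an approximate unit goes back to Arveson [{\bf Arv2}]. The estimates for single blocks follow [{\bf Pe}] and [{\bf H}]. What we believe to be new is Lemma 2.1 and the localization theorem drawn from it.

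We use the following notation. A Laurent polynomial $p=\sum\hat p(\alpha)z^\alpha$ has coefficients in $M_m(\C)$, and no constant will depend on $m$. We write $\spec p=\{\alpha\in\Z^d:\hat p(\alpha)\ne0\}$, $\|p\|_\infty=\sup_{\T^d}\|p\|$, $p(T)=\sum\hat p(\alpha)\otimes T^\alpha$ and $|\alpha|=\max_i|\alpha_i|$. We shall twice use Agler's realization theorem ([{\bf Ag}], [{\bf BT}]). It says that if $\|\varphi\|_{SA}\le1$, then there are a Hilbert space $\mathcal E$, orthogonal projections $P_1,\dots,P_d$ on $\mathcal E$ with sum $1$, and a unitary $\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ on $\C^m\oplus\mathcal E$ such that
$$\varphi(z)=A+B\Delta(z)\big(1-D\Delta(z)\big)^{-1}C,\qquad\Delta(z)=\sum_rz_rP_r,\leqno(0.5)$$
and consequently there are holomorphic operator-valued functions $G_r$ with
$$1-\varphi(z)\varphi(w)^*=\sum_r(1-z_r\overline w_r)\,G_r(z)G_r(w)^*.\leqno(0.6)$$

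\sect{\S1. A Noncommuting Unitary Model}

Fix $\sigma_1,\dots,\sigma_q\in\Z^d$ that generate $\Z^d$ as a group. Let $\Sigma$ be the set of their linear combinations with nonnegative integer coefficients, and put $\sigma=\sigma_1+\dots+\sigma_q$. A {\it contractive representation} of $\Sigma$ is a family of contractions $T^\alpha$, $\alpha\in\Sigma$, on a Hilbert space $\cH$ with $T^0=1$ and $T^{\alpha+\beta}=T^\alpha T^\beta$. In the {\it standard case}, $q=d$ and the $\sigma_j$ are the coordinate vectors $e_j$, so that a contractive representation is a $d$-tuple of commuting contractions.

\head{Proposition 1.1.}{\em Let $T$ be a contractive representation of $\Sigma$ on $\cH$. There are Hilbert spaces $\cN\subseteq\cM\subseteq\cK$ with $\cM\ominus\cN=\cH$, and unitaries $Z,U_1,\dots,U_q$ on $\cK$, with the following properties.
\begin{enumerate}
\item[(i)] $Z$ commutes with each $U_j$.
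\item[(ii)] $\cM$ and $\cN$ are invariant for $U_j$ and for $ZU_j^*$, and the compressions of these operators to $\cH$ are $T^{\sigma_j}$ and $T^{\sigma-\sigma_j}$.
\item[(iii)] $\bigcup_{t\in\Z}Z^t\cM$ is dense in $\cK$.
\end{enumerate}}

\head{Proof.}By And\^o's theorem, for each $j$ there are commuting isometries $V_j,W_j$ on a space $\mathcal L_j\supseteq\cH$ whose adjoints extend $(T^{\sigma_j})^*$ and $(T^{\sigma-\sigma_j})^*$. The adjoint of the isometry $V_jW_j$ extends $(T^\sigma)^*$. Hence the closed span of the spaces $(V_jW_j)^n\cH$, $n\ge0$, reduces $V_jW_j$, and the restriction of $V_jW_j$ to it is the minimal isometric dilation of $T^\sigma$. That dilation is unique up to a unitary fixing $\cH$. We may therefore write
$$\mathcal L_j=\mathcal R_0\oplus\mathcal R_j,\qquad V_jW_j=Z_0\oplus Z_j,$$
with $\mathcal R_0\supseteq\cH$ and $Z_0$ independent of $j$.

Let $\cM=\mathcal R_0\oplus\mathcal R_1\oplus\dots\oplus\mathcal R_q$ and $Z=Z_0\oplus Z_1\oplus\dots\oplus Z_q$. Extend $V_j$ and $W_j$ to $\cM$ by letting them act as $1$ and as $Z$, respectively, on $\cM\ominus\mathcal L_j$. The extensions are isometries, $V_jW_j=W_jV_j=Z$, and their adjoints are unchanged on $\cH$. In particular $\cN=\cM\ominus\cH$ is invariant for both.

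Now replace $Z$ by its minimal unitary extension, acting on $\cK$. Then (iii) holds. The formulas $U_jZ^{-n}x=Z^{-n}V_jx$ and $U_j'Z^{-n}x=Z^{-n}W_jx$, for $x\in\cM$ and $n\ge0$, define isometries of $\cK$ that commute with $Z$ and satisfy $U_jU_j'=Z$. So $U_j$ is unitary and $U_j'=ZU_j^*$, which gives (i) and (ii).
\ep

Fix such a model. To accommodate matrix coefficients we tensor all the spaces with $\C^m$, keeping the same letters. For $t\in\Z$ put
$$\cM_t=Z^t\cM,\qquad\cN_t=Z^t\cN.$$
Both families decrease as $t$ increases, and $\cN_t\subseteq\cM_t$. For $n\ge0$ we define two sets of operators commuting with $Z$:
\begin{enumerate}
\item[] $A\in\cP_n$ if both $A$ and $A^*$ map $\cM_n$ into $\cM$ and $\cN_n$ into $\cN$;
\item[] $A\in\cJ_n$ if both $A$ and $A^*$ map $\cM_n$ into $\cN$.
\end{enumerate}
These are self-adjoint linear spaces that increase with $n$. The defining inclusions may be translated by any power of $Z$, and so
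$$\cJ_n\subseteq\cP_n,\qquad\cP_l\,\cJ_n\subseteq\cJ_{l+n},\qquad\cJ_n\,\cP_l\subseteq\cJ_{l+n}.\leqno(1.2)$$

Let $\mathbb G$ be the group generated by $u_1,\dots,u_q,\zeta$, subject only to the condition that $\zeta$ is central. Let $\pi:\mathbb G\to\Z^d$ be the homomorphism with $\pi(u_j)=\sigma_j$ and $\pi(\zeta)=\sigma$. The {\it length} of $w\in\mathbb G$ is the least number of letters $u_j^{\pm1},\zeta^{\pm1}$ needed to spell it. Let $\mathbb G^+$ be the semigroup generated by $1$, the $u_j$ and the $\zeta u_j^{-1}$. It contains $\zeta$, and it contains $\zeta$ times each letter. Therefore
$$\zeta^nw\in\mathbb G^+\quad\text{whenever $w$ has length at most $n$.}\leqno(1.3)$$

Consider a finite sum $a=\sum c_ww$ with $c_w\in M_m(\C)$. Its length is the greatest length of a word in its support, and $a^*=\sum c_w^*w^{-1}$. We put $\pi(a)=\sum c_wz^{\pi(w)}$ and call $a$ a {\it lift} of this Laurent polynomial. We let $\|a\|$ be the supremum of $\|\sum c_w\otimes\rho(w)\|$ over all unitary representations $\rho$ of $\mathbb G$. The representations $w\mapsto z^{\pi(w)}$, $z\in\T^d$, show that $\|\pi(a)\|_\infty\le\|a\|$. Finally, $a(U)$ is the operator on $\cK$ obtained by substituting $U_j$ for $u_j$ and $Z$ for $\zeta$.

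\head{Lemma 1.4.}{\em Let $n\ge0$.
\begin{enumerate}
\item[(i)] If $b$ is supported in $\zeta^n\mathbb G^+$, then $b(U)$ maps $\cM$ into $\cM_n$ and $\cN$ into $\cN_n$. Moreover $\spec\pi(b)\subseteq\Sigma$, and the compression of $b(U)$ to $\cH$ is $\pi(b)(T)$.
\item[(ii)] If $a$ has length at most $n$, then $a(U)\in\cP_n$. If in addition $\pi(a)=0$, then $a(U)\in\cJ_n$.
\end{enumerate}}

\head{Proof.}On the algebra of operators that leave $\cM$ and $\cN$ invariant, compression to $\cH$ is multiplicative, and its kernel consists of the operators that map $\cM$ into $\cN$. Hence (i) follows from Proposition 1.1. By (1.3), both $\zeta^na$ and $\zeta^na^*$ are supported in $\mathbb G^+$. Applying (i) to them shows that $Z^na(U)$ and $Z^na(U)^*$ leave $\cM$ and $\cN$ invariant, and that their compressions vanish if $\pi(a)=0$. This is (ii).
\ep

\sect{\S2. Localization in the Degree}

We keep the model of Section 1. The next lemma produces an approximate unit for $\bigcup\cJ_l$. Its point is that an element of $\cJ_n$ serves for all of $\cJ_l$ as soon as $n/l$ is large.

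\head{Lemma 2.1.}{\em For each $n\ge1$ there is an operator $D_n\in\cJ_n$ with $0\le D_n\le1$ such that}
$$\|(1-D_n)A\|\le\Big(\frac{2l}{n}\Big)^{1/2}\|A\|\qquad\text{\em for all $l\ge1$ and $A\in\cJ_l$.}\leqno(2.2)$$

\head{Proof.}Let $\cM_\infty=\bigcap_t\cM_t$ and $\cN_\infty=\bigcap_t\cN_t$, and set
$$\mathcal Q_t=\cN_t\cap\cM_{t+n}^\perp,\qquad t\in\Z.$$
Then $\mathcal Q_t\subseteq\cM_t\ominus\cM_{t+n}$ and $\cN_\infty\subseteq\cM_\infty$. So for each residue class $s$ modulo $n$ the sum
$$\cN_\infty\oplus\bigoplus_{t\equiv s}\mathcal Q_t$$
is orthogonal. Let $\Pi_s$ be the projection onto it, and let $D_n=\frac1n\sum_s\Pi_s$. Clearly $0\le D_n\le1$. Since $Z\Pi_sZ^*=\Pi_{s+1}$, the operator $D_n$ commutes with $Z$. A vector in $\cM_n$ is orthogonal to $\mathcal Q_t$ for $t\le0$, while $\cN_\infty$ and the $\mathcal Q_t$ with $t>0$ lie in $\cN$. Thus $D_n\cM_n\subseteq\cN$, and $D_n\in\cJ_n$.

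In proving (2.2) we may suppose that $2l<n$. Let $A\in\cJ_l$. Then $A\cM_\infty\subseteq\cN_\infty$, and we claim that
$$A\,(\cM_{t+l}\ominus\cM_{t+n-l})\subseteq\mathcal Q_t.$$
Let $x\in\cM_{t+l}\ominus\cM_{t+n-l}$. Then $Ax\in\cN_t$. If $y\in\cM_{t+n}$, then $A^*y\in\cN_{t+n-l}\subseteq\cM_{t+n-l}$, and so $\langle Ax,y\rangle=0$. This proves the claim.

Let $R_s$ be the projection onto $\bigoplus_{t\equiv s}(\cM_{t-l}\ominus\cM_{t+l})$. By Proposition 1.1 (iii), $\cK$ is the orthogonal sum of $\cM_\infty$ and the layers $\cM_t\ominus\cM_{t+1}$. Hence
$$\ker R_s=\cM_\infty\oplus\bigoplus_{t\equiv s}(\cM_{t+l}\ominus\cM_{t+n-l}),$$
and $A$ maps this space into the range of $\Pi_s$. In other words, $(1-\Pi_s)A=(1-\Pi_s)AR_s$. Each layer lies in the range of $R_s$ for exactly $2l$ values of $s$, so $\sum_sR_s\le2l$. Therefore
$$\|(1-D_n)Ax\|\le\frac{\|A\|}n\sum_s\|R_sx\|\le\|A\|\Big(\frac1n\sum_s\|R_sx\|^2\Big)^{1/2}\le\Big(\frac{2l}n\Big)^{1/2}\|A\|\,\|x\|$$
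for every $x\in\cK$.
\ep

We shall combine this with the Cotlar--Stein lemma [{\bf S}, Chapter VII]: if $G_1,\dots,G_N$ are operators with $\|G_k^*G_j\|\le\gamma(k-j)^2$ and $\|G_kG_j^*\|\le\gamma(k-j)^2$ for all $j$ and $k$, where $\gamma\ge0$, then $\|\sum G_k\|\le\sum_{i\in\Z}\gamma(i)$.

The following localization theorem is the main step of the paper. One should think of the $p_k$ as smoothed partial sums of one polynomial. Each hypothesis involves a single scale, and the conclusion does not depend on the number of scales.

\head{Theorem 2.3.}{\em Let $h,n_0,n_1,\dots$ be positive integers with $n_{k+1}\ge2n_k$, let $M>0$, and let $p_0,\dots,p_N$ be Laurent polynomials. Suppose that
\begin{enumerate}
\item[(i)] for $0\le k\le N$, $p_k$ has a lift $a_k$ of length at most $n_{k+h}$ with $\|a_k\|\le M$;
\item[(ii)] for $1\le k\le N$, $p_k-p_{k-1}$ has a lift $b_k$ of length at most $n_{k+h}$, supported in $\zeta^{2n_k}\mathbb G^+$, with $\|b_k\|\le M$.
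\end{enumerate}
Then $\|(p_N-p_0)(T)\|\le(6h+56)M$ for every contractive representation $T$ of $\Sigma$.}

\head{Proof.}Put $A_k=a_k(U)$, $B_k=b_k(U)$, $E_k=1-D_{n_k}$, and
$$F=\sum_{k=1}^NE_kB_kE_k.$$
We first show that $(p_N-p_0)(T)$ is the compression of $F$ to $\cH$. Fix $k$ and write $n$, $B$, $D$ for $n_k$, $B_k$, $D_{n_k}$. For every $t$ we have $D\cM_t\subseteq\cN_{t-n}$ by Lemma 2.1, and $B\cM_t\subseteq\cM_{t+2n}$ and $B\cN_t\subseteq\cN_{t+2n}$ by Lemma 1.4. Hence
$$DB\cM\subseteq\cN_n,\qquad BD\cM\subseteq\cN_n,\qquad DBD\cM\subseteq D\cM_n\subseteq\cN.$$
So $E_kB_kE_k-B_k$ maps $\cM$ into $\cN$. It follows that $E_kB_kE_k$ has the same compression as $B_k$, namely $(p_k-p_{k-1})(T)$. It remains to estimate $\|F\|$.

For $1\le k\le N$ let $X_k=B_k+A_{k-1}$ and
$$G_k=E_kX_kE_k-E_{k+1}A_kE_{k+1}.\leqno(2.4)$$
Then $\|G_k\|\le3M$, and by telescoping
$$F=\sum_{k=1}^NG_k-E_1A_0E_1+E_{N+1}A_NE_{N+1}.\leqno(2.5)$$
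We claim that
$$G_k\in\cJ_{3n_{k+h}}.\leqno(2.6)$$
To see this, write
$$G_k=(X_k-A_k)+(E_kX_kE_k-X_k)-(E_{k+1}A_kE_{k+1}-A_k).$$
Since $\pi(b_k+a_{k-1}-a_k)=0$, the first term is in $\cJ_{n_{k+h}}$ by Lemma 1.4. The same lemma shows that $X_k$ and $A_k$ are in $\cP_{n_{k+h}}$. On expansion, the other two terms are signed sums of products of $X_k$ or $A_k$ with one or two factors from $\cJ_{n_{k+1}}$. Now (2.6) follows from (1.2).

Suppose that $k\ge j+h+3$. By (2.6) and Lemma 2.1, each of the operators $E_kG_j$, $E_kG_j^*$, $E_{k+1}G_j$ and $E_{k+1}G_j^*$ has norm at most
$$3M\,(6n_{j+h}/n_k)^{1/2}\le3M\cdot2^{-(k-j-h-3)/2}.$$
By (2.4), both $\|G_k^*G_j\|$ and $\|G_kG_j^*\|$ are then at most $9M^2\,2^{-(k-j-h-3)/2}$. Taking adjoints covers the case $j\ge k+h+3$. The Cotlar--Stein lemma therefore applies with
$$\gamma(i)=3M\min\big(1,\,2^{-(|i|-h-3)/4}\big),$$
and gives
$$\Big\|\sum_kG_k\Big\|\le3M\Big(2h+5+\frac2{1-2^{-1/4}}\Big)\le(6h+54)M.$$
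The last two terms of (2.5) add at most $2M$.
\ep

\sect{\S3. The Inequality in a Cone}

In this section we construct the lifts required by Theorem 2.3. For $n\ge1$ let
$$v_n=\frac1{2n+1}\,1_{[-n,n]}*1_{[-2n,2n]},$$
the convolution being taken on $\Z$. Then $0\le v_n\le1$, with $v_n(t)=1$ for $|t|\le n$ and $v_n(t)=0$ for $|t|>3n$. By the Cauchy--Schwarz inequality, the trigonometric polynomial with coefficients $v_n$ has norm at most $\sqrt2$ in $L^1(\T)$. Define
$$V_np=\sum_\alpha v_n(\alpha_1)\cdots v_n(\alpha_d)\,\hat p(\alpha)z^\alpha.$$
Choose $w_1,\dots,w_d\in\mathbb G$ with $\pi(w_i)=e_i$, and let $\ell$ be the greatest of their lengths. In the standard case we take $w_i=u_i$, so that $\ell=1$.

\head{Lemma 3.1.}{\em For every Laurent polynomial $p$, $V_np$ has a lift $\Lambda_np$ of length at most $3d\ell n$ with $\|\Lambda_np\|\le2^{d/2}\|p\|_\infty$. In particular $\|V_np\|_\infty\le2^{d/2}\|p\|_\infty$.}

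\head{Proof.}Write $w(\beta)=w_1^{\beta_1}\cdots w_d^{\beta_d}$ and set
$$\Lambda_np=(2n+1)^{-d}\sum_{|\beta|\le n}\ \sum_{|\beta'|\le2n}\hat p(\beta+\beta')\,w(\beta)w(\beta').$$
This is a lift of $V_np$ of the stated length. In a unitary representation $\rho$, the double sum is the product of the row $[1\otimes\rho(w(\beta))]$, the matrix $[\hat p(\beta+\beta')\otimes1]$ and the column $[1\otimes\rho(w(\beta'))]$. The row and the column have norms $(2n+1)^{d/2}$ and $(4n+1)^{d/2}$. After the substitution $\beta'\mapsto-\beta'$, the matrix $[\hat p(\beta+\beta')]$ is a submatrix of the matrix of multiplication by $p$ on $L^2(\T^d;\C^m)$, so its norm is at most $\|p\|_\infty$.
\ep

The lifts of Lemma 3.1 suffice for a bound in every cone, as Theorem 3.5 will show. To obtain the logarithmic dependence on $\kappa$ we also use a theorem of Hartz [{\bf H}, Theorem 2.8]: if $S$ is a contraction and the operators $C_l,\dots,C_n$ commute with $S$, where $0\le l\le n$, then
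$$\Big\|\sum_{t=l}^nC_tS^t\Big\|\le\Big(2+\frac1\pi\log\frac{n+1}{l+1}\Big)\sup_{|z|\le1}\Big\|\sum_{t=l}^nC_tz^t\Big\|.\leqno(3.2)$$

\head{Lemma 3.3.}{\em Consider the standard case with $d\ge3$. Let $1\le l\le n$, let $\spec g\subseteq[l,n]^d$, and put $L=(2+\log(n/l))^{d-2}$. Then $\|g(T)\|\le L\|g\|_\infty$ for all commuting contractions $T_1,\dots,T_d$. Moreover $g$ has a lift $b$ of length at most $3dn$, supported in $\mathbb G^+$, with $\|b\|\le\sqrt2\,L\|g\|_\infty$.}

\head{Proof.}By And\^o's theorem, $\|g(T_1,T_2,z_3,\dots,z_d)\|\le\|g\|_\infty$ when $|z_3|,\dots,|z_d|\le1$. Substitute $T_3,\dots,T_d$ one at a time, using (3.2) at each step. This proves the first assertion.

For the second we may assume that $L\|g\|_\infty=1$. Then $g$ has a realization (0.5). Put $b_0=A$ and
$$b_t=\sum_{r_1,\dots,r_t}BP_{r_1}DP_{r_2}\cdots DP_{r_t}C\ u_{r_1}\cdots u_{r_t},\qquad t\ge1.$$
Then $\pi(b_t)$ is the homogeneous part of $g$ of degree $t$, which vanishes for $t>dn$. So $b=\sum_{t\ge0}v_{dn}(t)b_t$ is a lift of $g$ with the required length and support. Let $\rho$ be a unitary representation of $\mathbb G$ and let $|\lambda|<1$. The sum $\sum\lambda^t\rho(b_t)$ is obtained from (0.5) by tensoring $A,B,C,D$ with the identity and replacing $\Delta(z)$ by the strict contraction $\lambda\sum P_r\otimes\rho(u_r)$. Being a value of the transfer function of a unitary, it is a contraction. Convolving on circles $|\lambda|=\mathrm{const}$ with the polynomial whose coefficients are $v_{dn}$, and letting the radius tend to $1$, we get $\|\rho(b)\|\le\sqrt2$.
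\ep

We can now prove the main theorem.

\head{Theorem 3.4.}{\em For each $d\ge3$ there is a constant $C_d$ such that
$$\|p(T)\|\le C_d\,\big(1+\log\kappa(p)\big)^{d-2}\,\|p\|_\infty$$
for all commuting contractions $T_1,\dots,T_d$ and all matrix polynomials $p$.}

\head{Proof.}For $I\subseteq\{1,\dots,d\}$ let $p_I$ be the sum of the terms of $p$ that involve exactly the variables $z_j$, $j\in I$. It is obtained by setting $z_j=0$ for $j\notin I$ and applying $f\mapsto f-f|_{z_j=0}$ for each $j\in I$. Hence $\|p_I\|_\infty\le2^d\|p\|_\infty$, and it is enough to treat each $p_I$ as a polynomial in $|I|$ variables. And\^o's theorem does this when $|I|\le2$. So we may assume that all the exponents of $p$ are positive, that $\spec p\subseteq\Gamma_\kappa$ with $\kappa=\kappa(p)$, and that $\|p\|_\infty=1$.

We apply Theorem 2.3 in the standard case, with
$$R=12d\lceil\kappa\rceil,\qquad n_k=R^k,\qquad h=3,\qquad p_k=V_{R^{k+2}}\,p,$$
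and with $N$ so large that $p_N=p$. Let $L=(2+\log(3R^2))^{d-2}$ and $M=3\cdot2^{d/2}L$. By Lemma 3.1, $p_k$ has a lift of norm at most $2^{d/2}$ and length at most $3dR^{k+2}\le n_{k+3}$. This is hypothesis (i).

Let $k\ge1$ and $\alpha\in\spec(p_k-p_{k-1})$. Then $R^{k+1}<|\alpha|\le3R^{k+2}$. Since $\alpha\in\Gamma_\kappa$, each coordinate of $\alpha$ exceeds $R^{k+1}/\kappa\ge3R^k$. Thus
$$p_k-p_{k-1}=(z_1\cdots z_d)^{2n_k}g_k,\qquad\spec g_k\subseteq[R^k,3R^{k+2}]^d,\qquad\|g_k\|_\infty\le2\cdot2^{d/2}.$$
Let $b_k$ be $\zeta^{2n_k}$ times the lift of $g_k$ given by Lemma 3.3. Then $b_k$ is a lift of $p_k-p_{k-1}$ supported in $\zeta^{2n_k}\mathbb G^+$. Its norm is at most $M$, and its length is at most $9dR^{k+2}+2R^k\le n_{k+3}$. This is hypothesis (ii).

Theorem 2.3 gives $\|(p-p_0)(T)\|\le74M$. Since $\spec p_0\subseteq[1,3R^2]^d$, Lemma 3.3 gives $\|p_0(T)\|\le2^{d/2}L$. Altogether $\|p(T)\|\le223\cdot2^{d/2}L$, and $L$ is at most a constant depending on $d$ times $(1+\log\kappa)^{d-2}$.
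\ep

We return to a general semigroup $\Sigma$ as in Section 1.

\head{Theorem 3.5.}{\em Let $\Gamma\subseteq\R^d$ be a closed cone whose nonzero points lie in the interior of the convex cone generated by $\sigma_1,\dots,\sigma_q$. There is a constant $C$ such that $\|p(T)\|\le C\|p\|_\infty$ for every contractive representation $T$ of $\Sigma$ and every matrix Laurent polynomial $p$ with $\spec p\subseteq\Sigma\cap\Gamma$.}

\head{Proof.}Every interior point of the convex cone is a combination $\sum x_j\sigma_j$ with all $x_j>0$, and the map $x\mapsto\sum x_j\sigma_j$ from $\R^q$ to $\R^d$ is open. By compactness there is a $\theta>0$ such that each $\alpha\in\Gamma$ has such a representation with $2\theta|\alpha|\le x_j\le|\alpha|/\theta$. If also $\alpha\in\Z^d$, then $\alpha-\sum\lfloor x_j\rfloor\sigma_j$ belongs to a fixed finite subset of $\Z^d$, so it is a combination of the $\sigma_j$ with bounded integer coefficients. We can therefore choose an integer $R\ge(12d\ell+4)/\theta$ such that every $\alpha\in\Gamma\cap\Z^d$ with $|\alpha|>R$ equals $\sum\nu_j\sigma_j$ for some integers $\theta|\alpha|\le\nu_j\le2|\alpha|/\theta$. With $t=\min\nu_j$, the word
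$$\omega_\alpha=\zeta^t\,u_1^{\nu_1-t}\cdots u_q^{\nu_q-t}$$
lies in $\zeta^t\mathbb G^+$, has length at most $2q|\alpha|/\theta$, and satisfies $\pi(\omega_\alpha)=\alpha$.

Let $\|p\|_\infty=1$, $n_k=2^k$ and $p_k=V_{Rn_k}p$, and let $a_k=\Lambda_{Rn_k}p$. For $k\ge1$ the exponents of $p_k-p_{k-1}$ lie in $\Gamma$ and satisfy $Rn_k/2<|\alpha|\le3Rn_k$. The Fourier multipliers
$$\alpha\longmapsto\prod_{i=1}^d\big(1-|\alpha_i/n_k-\beta_i|\big)_+,\qquad\beta\in\Z^d,$$
add up to $1$. Each is convolution with a modulated Fej\'er kernel, and so is contractive for the supremum norm. They split $p_k-p_{k-1}$ into at most $(6R+1)^d$ nonzero pieces, each of norm at most $2\cdot2^{d/2}$.

Let $g$ be one of the pieces, and choose $\alpha\in\spec g$. The exponents of $f=z^{-\alpha}g$ lie in $[-2n_k,2n_k]^d$, so $\Lambda_{2n_k}f$ is a lift of $f$ of length at most $6d\ell n_k$. Hence $\omega_\alpha\Lambda_{2n_k}f$ is a lift of $g$, of norm at most $2^{d+1}$ and length at most $(6qR/\theta+6d\ell)n_k$. Since $t\ge\theta|\alpha|\ge(6d\ell+2)n_k$, it is supported in $\zeta^{2n_k}\mathbb G^+$ by (1.3). Let $b_k$ be the sum of these lifts.

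The hypotheses of Theorem 2.3 now hold with $M=2^{d+1}(6R+1)^d$ and with an $h$ that does not depend on $p$. This bounds $(p-p_0)(T)$. Finally, $p_0$ has at most $(6R+1)^d$ terms, with exponents in $\Sigma$ and coefficients of norm at most $1$. So $\|p_0(T)\|\le(6R+1)^d$.
\ep

\sect{\S4. Dilation and Interpolation}

In this section $d\ge3$, and $C_d$ is the constant of Theorem 3.4. Our first application is to dilations.

\head{Theorem 4.1.}{\em Let $\kappa>1$.
\begin{enumerate}
\item[(i)] Let $T_1,\dots,T_d$ be commuting contractions on $\cH$. There are an invertible operator $S$ on $\cH$ and commuting unitaries $W_1,\dots,W_d$ on a larger space such that $ST^\alpha S^{-1}=P_\cH W^\alpha|_\cH$ for all $\alpha\in\Gamma_\kappa\cap\Z^d$.
\item[(ii)] Let $T(t)$, $t\in[0,\infty)^d$, be a strongly continuous semigroup of contractions on $\cH$. There are an invertible operator $S$ on $\cH$ and a strongly continuous unitary group $W(t)$, $t\in\R^d$, on a larger space such that $ST(t)S^{-1}=P_\cH W(t)|_\cH$ for all $t\in\Gamma_\kappa$.
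\end{enumerate}
In both cases $\|S\|\,\|S^{-1}\|\le C_d(1+\log\kappa)^{d-2}$.}

\head{Proof.}Let $\Phi$ be a unital completely bounded homomorphism from a unital subalgebra of a $C^*$-algebra into the operators on $\cH$. By Paulsen's theorem [{\bf Pau}, Theorem 9.1], $S\Phi(\cdot)S^{-1}$ is completely contractive for some $S$ with $\|S\|\,\|S^{-1}\|=\|\Phi\|_{cb}$. By Arveson's theorem [{\bf Arv1}] it is then the compression of a unital representation of the $C^*$-algebra. For (i), apply this to the span of the $z^\alpha$, $\alpha\in\Gamma_\kappa\cap\Z^d$, in $C(\T^d)$, and use Theorem 3.4.

For (ii), apply it to the span of the functions $e^{it\cdot x}$, $t\in\Gamma_\kappa\cap\mathbb Q^d$, in the bounded continuous functions on $\R^d$. The bound for $e^{it\cdot x}\mapsto T(t)$ follows from Theorem 3.4 on clearing denominators. We obtain a unitary representation $W$ of $\mathbb Q^d$ with the required compressions, and may assume that the spaces $W(t)\cH$ have dense span. For $y\in\cH$,
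$$\|W(t)y-y\|^2=2\operatorname{Re}\langle y-ST(t)S^{-1}y,\,y\rangle\to0\quad\text{as $t\to0$ in $\Gamma_\kappa\cap\mathbb Q^d$}.$$
Since $\Gamma_\kappa$ has interior, every small element of $\mathbb Q^d$ is the difference of two small elements of $\Gamma_\kappa\cap\mathbb Q^d$. So $W$ is strongly continuous, and it extends to $\R^d$. The identity in (ii) extends by continuity.
\ep

In the second application the cone condition is placed on the operators, and the polynomial is arbitrary.

\head{Theorem 4.2.}{\em Let $\kappa\ge1$, and let $A_1,\dots,A_d$ be commuting bounded operators with $0\le\im A_j\le\kappa\,\im A_k$ for all $j,k$. Let $S_j=(A_j-i)(A_j+i)^{-1}$ and $N=d\lceil\kappa\rceil+1$. Then $\|p(S)\|\le C_d(1+\log N)^{d-2}\|p\|_\infty$ for every matrix polynomial $p$.}

\head{Proof.}The operators $X_j=NA_j-\sum_kA_k$ commute, have positive semidefinite imaginary parts, and satisfy $(N-d)X_j+\sum_kX_k=N(N-d)A_j$. For $t>0$ the operators $T_j=\exp\big(itX_j/(N(N-d))\big)$ are therefore commuting contractions, and
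$$e^{itA_j}=T_j^{N-d}\,T_1\cdots T_d.$$
A polynomial in the $e^{itA_j}$ is thus a polynomial in $T$ of eccentricity at most $N$ and of no greater supremum norm. By Theorem 3.4 the tuple $(e^{itA_j})$ satisfies the asserted inequality, for polynomials and hence for functions holomorphic near the closed polydisc. The function $c_t(z)=(1-z-t)/(1-z+t)$ is holomorphic near $\overline\D$ and maps $\overline\D$ into itself. So the tuple $(c_t(e^{itA_j}))$ also satisfies the inequality. As $t\to0$ it converges in norm to $S$.
\ep

We now come back to interpolation. For an integer $N>d$ let
$$\psi_r(z)=z_r,\qquad\psi_{d+r}(z)=\frac{z_r^N}{z_1\cdots z_d},\qquad1\le r\le d,$$
and let $\Omega_N$ be the set of $z\in(\D\setminus\{0\})^d$ at which all $2d$ of these functions have modulus less than $1$. The wedges $\Omega_N$ increase to $(\D\setminus\{0\})^d$, and each has all of $\T^d$ in its boundary.

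\head{Theorem 4.3.}{\em There is a constant $C$, depending only on $d$ and $N$, with the following property. If $\lambda_1,\dots,\lambda_n$ are distinct points of $\Omega_N$ and $w_1,\dots,w_n\in M_m(\C)$, then each of the following statements implies the next.
\begin{enumerate}
\item[(i)] There is a holomorphic $\varphi$ on $\D^d$, bounded by $1$, with $\varphi(\lambda_i)=w_i$ for all $i$.
\item[(ii)] There are positive semidefinite block matrices $K^1,\dots,K^{2d}$ such that
$$C^2-w_iw_j^*=\sum_{r=1}^{2d}\big(1-\psi_r(\lambda_i)\overline{\psi_r(\lambda_j)}\big)K_{ij}^r,\qquad1\le i,j\le n.$$
\item[(iii)] There is a holomorphic $\varphi$ on $\Omega_N$, bounded by $C$, with $\varphi(\lambda_i)=w_i$ for all $i$.
\end{enumerate}}

\head{Proof.}That (ii) implies (iii) follows from Theorem 0.1, applied in $\D^{2d}$ to the points $\psi(\lambda_i)$ and the values $w_i/C$.

Let $\Sigma$ be generated by the exponents of the $\psi_r$, which are the $e_r$ and the vectors $\beta_r=Ne_r-(1,\dots,1)$. The identity $N(N-d)e_r=(N-d)\beta_r+\sum_s\beta_s$ shows that the $\beta_s$ form a basis of $\R^d$ in which each $e_r$ has positive coordinates. So Theorem 3.5 applies with $\Gamma=[0,\infty)^d$. Let $C$ be its constant, and suppose that (i) holds but (ii) does not.

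The matrices on the right of (ii) form a convex cone. It is closed, since the diagonal blocks of the sum bound the $K^r$. Hence there is a Hermitian block matrix $X$ such that
$$\Big[\big(1-\overline{\psi_r(\lambda_j)}\psi_r(\lambda_i)\big)X_{ji}\Big]_{j,i}\ge0\ \text{ for all }r,\qquad\sum_{i,j}\tr\big(X_{ji}(C^2-w_iw_j^*)\big)<0.\leqno(4.4)$$
Taking the Schur product of the first matrix with the positive semidefinite matrix $[(1-\overline{\psi_r(\lambda_j)}\psi_r(\lambda_i))^{-1}]$ shows that $X\ge0$. Adding a small multiple of the identity preserves (4.4), so we may assume that $X$ is positive definite.

Let $\cH$ be $(\C^m)^n$ with the inner product $\sum y_j^*X_{ji}x_i$, and put $T^\alpha x=(\lambda_i^\alpha x_i)_i$. By (4.4) this is a contractive representation of $\Sigma$. Reading matrices column by column, identify $\C^m\otimes\cH$ with the $n$-tuples $(y_i)$ of $m\times m$ matrices, the square of the norm being $\sum\tr(y_j^*X_{ji}y_i)$. If $p$ is a polynomial with $\|p\|_\infty\le1$ and $p^{\mathsf t}$ is its transpose, then $p^{\mathsf t}(T)$ sends $(1,\dots,1)$ to $(p(\lambda_i))_i$. By Theorem 3.5,
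$$\sum_{i,j}\tr\big(p(\lambda_j)^*X_{ji}\,p(\lambda_i)\big)\le C^2\sum_{i,j}\tr X_{ji}.$$
Letting $p$ run through the Fej\'er means of $\varphi$, we contradict (4.4).
\ep

\sect{\S5. An Example and Some Remarks}

On the diagonal $\Gamma_1$ von Neumann's inequality holds with constant $1$, and one might hope that the same is true on a sufficiently narrow cone around it. We show that it is not.

\head{Proposition 5.1.}{\em For every $N\ge1$ there are commuting contractions $T_1,T_2,T_3$, with product $P$, and a $3\times3$ matrix polynomial $p$ such that
$$\|p(T_1P^N,T_2P^N,T_3P^N)\|>\|p\|_\infty.$$}

The operator on the left is a polynomial in $T$ with exponents in $\Gamma_{1+1/N}$. So for no $\kappa>1$ can the similarity be omitted from Theorem 4.1 (i). The proof uses Choi's example [{\bf C}] of a nonnegative real biquadratic form $q(x,\xi)$ on $\R^3\times\R^3$ that is not a sum of squares of bilinear forms. Sums of squares are used in a similar way in [{\bf KPV}], as an obstruction to determinantal representations.

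\head{Proof.}Let $\UH$ be the upper half-plane. For $z\in\C^3$ put $\lambda(z)=z_1+z_2+z_3$ and $Lz=z+N\lambda(z)(1,1,1)$. The map $L$ is invertible and $L^{-1}\UH^3\supseteq\UH^3$. Define a quadratic polynomial $Q$, with real symmetric $3\times3$ coefficients, by $\xi^{\mathsf t}Q(z)\xi=q((z_1,z_2,1),\xi)$. Then $Q\ge0$ on $\R^3$. Let
$$F(z)=c\,\lambda(z)-\frac{Q(z)}{\lambda(z)},$$
where $c>0$ will be chosen in a moment. If $x,v\in\R^3$, $\lambda(x)=0$ and $\lambda(v)=1$, then
$$F(x+\tau v)=\big(c-Q_2(v)\big)\tau-Q_1(x,v)-\frac{Q(x)}\tau,\leqno(5.2)$$
where $Q_2$ is the quadratic part of $Q$ and $Q_1(x,v)$ is real symmetric. Every $z\in L^{-1}\UH^3$ has this form, with $\tau=\lambda(z)\in\UH$ and $v=\im z/\im\tau$, and the vectors $v$ that occur form a bounded set. We may therefore choose $c$ so large that $\im F\ge0$ on $L^{-1}\UH^3$. Then $\varphi=(F+i)^{-1}(F-i)$ is holomorphic and bounded by $1$ there.

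Suppose that the proposition is false for this $N$. Let $S_1,S_2,S_3$ be commuting strict contractions and $A_r=i(1+S_r)(1-S_r)^{-1}$. For $s>0$ the operators $T_r=e^{isA_r}$ are commuting strict contractions, and $T_rP^N=e^{is(LA)_r}$. The function
$$\varphi_s(w)=\varphi\Big(L^{-1}\big(\tfrac is(1-w_1),\tfrac is(1-w_2),\tfrac is(1-w_3)\big)\Big)$$
is holomorphic and bounded by $1$ on $\D^3$. Applying our supposition to its Fej\'er means gives $\|\varphi_s(e^{isLA})\|\le1$. As $s\to0$, $\varphi_s(e^{isLz})\to\varphi(z)$ locally uniformly on $\UH^3$. Hence $\|\varphi(A)\|\le1$. Thus $\varphi|_{\UH^3}$, transferred to $\D^3$ by Cayley transforms, has Schur--Agler norm at most $1$. Undoing the Cayley transforms in (0.6), we find holomorphic operator-valued functions $H_r$ on $\UH^3$ such that
$$\lambda(z)\overline{\lambda(w)}\,\big(F(z)-F(w)^*\big)=\sum_{r=1}^3(z_r-\overline w_r)\,H_r(z)H_r(w)^*.$$
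Take $z=x+\tau v$ and $w=x+\mu v$, with $x$ and $v$ as in (5.2), all $v_r>0$, and $\tau,\mu\in\UH$. After division by $\tau-\overline\mu$,
$$\big(c-Q_2(v)\big)\tau\overline\mu+Q(x)=\sum_rv_r\,H_r(x+\tau v)H_r(x+\mu v)^*.\leqno(5.3)$$
Differentiate twice in $\tau$ and twice in $\overline\mu$, and set $\mu=\tau$. The left side vanishes, so the second derivative of each $H_r$ in the direction $v$ is zero at $x+\tau v$. Since $v$ is proportional to $\im(x+\tau v)$, this says that
$$\sum_{j,k}(z_j-\overline z_j)(z_k-\overline z_k)\,\partial_j\partial_kH_r(z)=0,\qquad z\in\UH^3.$$
Applying $\partial^2/\partial\overline z_j\partial\overline z_k$ shows that all second derivatives of $H_r$ vanish. So $H_r$ is affine, and (5.3) is a polynomial identity in $\tau$ and $\overline\mu$. Put $\tau=\mu=0$, $v=(\frac13,\frac13,\frac13)$ and $x=(x_1,x_2,-x_1-x_2)$. We obtain
$$q\big((x_1,x_2,1),\xi\big)=\tfrac13\sum_r\|H_r(x)^*\xi\|^2,\qquad x_1,x_2\in\R,\ \xi\in\R^3.$$
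The vectors $H_r(x)^*\xi$ are bilinear in $(x_1,x_2,1)$ and $\xi$, and so span a finite-dimensional space. Taking real and imaginary parts of their coordinates and homogenizing, we express $q$ as a sum of squares of real bilinear forms. This contradicts the choice of $q$.
\ep

We end by noting the limits of the method. The cone condition is what supplies the factor $\zeta^{2n_k}$ in hypothesis (ii) of Theorem 2.3, and that factor is what makes the cutoffs invisible in the compression. A monomial close to a face of the orthant is not divisible by a power of $z_1\cdots z_d$ comparable to its degree. For this reason the argument does not answer Question 0.3 for the full orthant. Nor do we prove here that the exponent $d-2$ in Theorem 3.4 is best possible.

\end{document}
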